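# Exact Gaussian isoperimetry in non-Gaussian product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the central limit theorem, the dimension-free isoperimetric profile of a product space is at most $\sqrt\lambda$ times the Gaussian profile, where $\lambda$ is the spectral gap. We prove that this bound is exact on explicit intervals of volumes for exponential and logistic measures, cubes and spheres. As a consequence, the optimal constant in the Bobkov–Houdré tensorization theorem for Cheeger constants is $1/\sqrt{2\pi}$. For powers of $S^d$ we determine the profile at all volumes outside two windows of width $O(d^{-1/3})$.

## 1. Introduction

A *space* is a separable metric space $Z$ with a Borel probability measure $\mu$. Products carry the $\ell^2$ metric and the product measure. Writing $A^r$ for the open $r$-neighbourhood of $A$, put
$$\mu^+(A)=\liminf_{r\downarrow0}\frac{\mu(A^r)-\mu(A)}r,\qquad I_Z(a)=\inf_{\mu(A)=a}\mu^+(A),\qquad I_{Z^\infty}=\inf_n I_{Z^n}.$$
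The Cheeger constant is $h(Z)=\inf_{0<a<1}I_Z(a)/\min(a,1-a)$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $I_\gamma=\phi\circ\Phi^{-1}$.

If $M$ is a sphere or a log-concave measure on the line, with spectral gap $\lambda$, then [BBC, Y1]
$$I_{M^\infty}\le\sqrt\lambda\,I_\gamma. \tag{1.1}$$
The competitors are sublevel sets of $n^{-1/2}\sum_i e(x_i)$, where $e$ is an approximate first eigenfunction. For all our examples the one-factor inequality $I_M\ge\sqrt\lambda I_\gamma$ is false, so equality in (1.1) cannot be obtained by tensorizing it.

### Previous results

*Cheeger constants.* Bobkov and Houdré [BH] proved that $h(Z_1\times\dots\times Z_n)\ge c\min_i h(Z_i)$ with $c=1/(2\sqrt6)\approx0.204$. Comparison with the exponential measure, combined with the Buser inequality of De Ponti and Mondino [DM], gives $c\approx0.28$. This is the best value I know of. By (1.1), $c\le1/\sqrt{2\pi}\approx0.399$. For the logistic measure, non-matching upper and lower bounds on $I_{M^\infty}$ are in [BBC].

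*Exact values.* Barthe [Ba1] determined $I_{M^\infty}$ at volumes where $I_M$ touches a Gaussian minorant. For cubes and spheres this is the volume $1/2$; see also [BM]. Yu [Y3] extended this to a neighbourhood of such volumes. For the cube his interval is $|a-\frac12|\le0.0144$. For general $S^d$ it is unspecified and depends on $d$. In these results, sets depending on one factor are optimal.

*Small volumes.* Yu [Y2] found the first-order asymptotics of $I_{M^\infty}(a)$ as $a\to0$, namely $\pi I_\gamma(a)$ for the unit cube and $\sqrt d\,I_\gamma(a)$ for $S^d$. In [Y3] he conjectured a seven-branch formula for the cube. Its only infinite-dimensional branch is the exact identity $I_{[0,1]^\infty}(a)=\pi I_\gamma(a)$ for $a\le0.01589\ldots$

### New results

**Theorem A.** *If $I_{Z_i}(a)\ge a(1-a)$ for all $i$ and $a$, then $Z=Z_1\times\dots\times Z_n$ satisfies*
$$I_Z(a)\ge\tfrac12I_\gamma(a)\quad\left(\tfrac25\le a\le\tfrac35\right),\qquad h(Z)\ge\frac1{\sqrt{2\pi}}.$$
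*Consequently:*

1. *For arbitrary spaces,*
$$h(Z_1\times\dots\times Z_n)\ge\frac1{\sqrt{2\pi}}\min_i h(Z_i),$$
*and no larger constant works for all $n$.*
2. *For the standard logistic, one-sided exponential and two-sided exponential measures, $I_{M^\infty}=\frac12I_\gamma$ on $[\frac25,\frac35]$.*
3. *The infimum of the Cheeger constants of all products of one-dimensional log-concave measures of variance one is $1/\sqrt{2\pi}$.*

Part 3 gives the sharp constant in the Kannan–Lovász–Simonovits inequality for such products.

**Theorem B.** *If $0<\min(a,1-a)\le10^{-40}$, then $I_{[0,1]^n}(a)>\pi I_\gamma(a)$ for every $n$, and*
$$I_{[0,1]^\infty}(a)=\pi I_\gamma(a).$$

**Theorem C.** *Let $S^d$ be the unit sphere, $d\ge2$, and let $0<a<1$.*

1. *If $\Phi^{-1}(a)^2\ge1+\frac{16}{d-1}$, then $I_{(S^d)^\infty}(a)=\sqrt d\,I_\gamma(a)$. This value is not attained in any finite power.*
2. *If $|\Phi^{-1}(a)|\le1-C_0d^{-1/3}$, where $C_0$ is an absolute constant, then $I_{(S^d)^n}(a)=I_{S^d}(a)$ for every $n$.*

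Thus
$$I_{(S^d)^\infty}=\min\{I_{S^d},\ \sqrt d\,I_\gamma\}$$
outside windows of width $O(d^{-1/3})$ around $\Phi(\pm1)$. By the Lévy–Gromov theorem and Lemma 1 below, the lower bounds in Theorem C hold for all products of closed connected $d$-manifolds with $\mathrm{Ric}\ge d-1$.

The ranges in Theorems A and B are not claimed to be optimal. In particular, Theorem B proves the Gaussian branch of Yu's conjecture only on an initial interval, and it does not treat the other branches.

### Method

We adjoin a Gaussian factor of variance $1/\lambda$ and take a minimizer. It remains a minimizer after a second such factor is adjoined. Hence the potential $W$ in its second variation has average at most $\lambda$. In the opposite direction, we prove a Hardy-type inequality for each component of the unit normal. When the mean curvature lies in a suitable range, these inequalities force the average of $W$ above $\lambda$, unless the minimizer depends only on the Gaussian factor.

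Second variation arguments in Gauss space appear in [MR, BBJ], and the bound $W\le\lambda$ for coordinate half-spaces is in [BBC]. Differential inequalities for profiles go back to [BP]. The test fields in Section 5 were suggested by the integrated Bakry–Émery criterion on spheres [BE].

## 2. Preliminaries

### Symmetrization

A *model* $N$ is one of the following spaces. Each has a coordinate $x$ with density proportional to $e^{-V}$.

- The logistic line $\mathbb L$, with $V=2\log\cosh(x/2)$.
- A Gaussian line, with $V=\lambda x^2/2$.
- The sphere $S^d$, $d\ge1$, with $x\in[0,\pi]$ the distance from the north pole and $V=-(d-1)\log\sin x$.

Let $F$ be the distribution function of $x$. Let $N_v=\{x<F^{-1}(v)\}$ for $0<v<1$, with $N_0=\emptyset$ and $N_1=N$. It is classical that these sets are isoperimetric (see [Bo] for log-concave measures on the line), so $I_N=F'\circ F^{-1}$. In particular $I_{\mathbb L}(a)=a(1-a)$ and $I_{S^1}=1/\pi$ on $(0,1)$.

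The next lemma is the comparison principle of Ros [Ro] and Barthe [Ba2]. We include a proof for metric spaces.

**Lemma 1.** *Suppose $I_Z\ge I_N$ on $(0,1)$, and let $Y$ be any space. For Borel $A\subset Z\times Y$, let $A^*\subset N\times Y$ have sections $A^*_y=N_{\mu(A_y)}$. Then $A^*$ has the same measure as $A$ and no larger boundary measure. In particular $I_{Z\times Y}\ge I_{N\times Y}$.*

*Proof.* Let $D\subset Z$ with $0<\mu(D)<1$. Since $(D^r)^t\subset D^{r+t}$, the nondecreasing function $r\mapsto F^{-1}(\mu(D^r))$ has derivative at least $1$ almost everywhere while $\mu(D^r)<1$. So $\mu(D^r)$ is at least the measure of $(N_{\mu(D)})^r$. This also holds trivially if $\mu(D)\in\{0,1\}$.

The section of $A^r$ over $y$ is the union of the sets
$$(A_{y'})^{\sqrt{r^2-\operatorname{dist}(y,y')^2}},\qquad \operatorname{dist}(y,y')<r.$$
For $A^*$ the corresponding sets are open and nested, so the measure of their union is the supremum of their measures. Hence each section of $(A^*)^r$ has measure at most that of the same section of $A^r$. Integrate over $y$. ∎

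On smooth weighted manifolds, the weighted perimeter $P$ is the $L^1$ relaxation of $\mu^+$ [ADG], and both define the same profile. Since $A\mapsto A^*$ is an $L^1$ contraction, it does not increase $P$ either.

### Minimizers

We use the following standard facts about a finite product of models, of dimension at least two.

**(F1)** The profile is concave and symmetric about $1/2$, and perimeter minimizers exist at every volume. Concavity also holds for all log-concave densities on $\mathbb R^n$ [Mi].

**(F2)** The boundary of a minimizer $E$ consists of a smooth hypersurface $\Sigma$, of constant weighted mean curvature $H$, and a closed singular set of codimension at least $7$ in $\partial E$ [Mo].

Let $\nu$ be the outer unit normal and $\sigma$ the weighted area measure. The symbols $\nabla$, $\operatorname{div}$ and $\Delta$ denote the gradient, weighted divergence and weighted Laplacian on $\Sigma$. Put
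$$W=|\mathrm{II}|^2+\mathrm{Ric}_\mu(\nu,\nu)\ge0,\qquad \langle f\rangle=\frac1{P(E)}\int_\Sigma f\,d\sigma,$$
where $\mathrm{Ric}_\mu$ is the Bakry–Émery tensor.

**(F3)** There are $f_j\in C_c^\infty(\Sigma)$ with $0\le f_j\le1$, $f_j\to1$ almost everywhere, and $\int|\nabla f_j|^2d\sigma\to0$. Their supports may also be chosen to avoid a given closed set of codimension at least $3$ in $\partial E$. This is the covering construction of [SZ, MoR]. Cutting off at infinity costs nothing because $\sigma$ is finite.

**(F4)** A variation $E_t$ with normal speed $f\in C_c^\infty(\Sigma)$ satisfies, at $t=0$,
$$\mu(E_t)'=\int f\,d\sigma,\qquad P(E_t)'=H\int f\,d\sigma,$$
$$\big(P(E_t)-H\mu(E_t)\big)''=Q(f):=\int\big(|\nabla f|^2-Wf^2\big)\,d\sigma .$$
Moreover $Q(f)\ge0$ whenever $\int f\,d\sigma=0$ [RCBM].

By (F1) and (F4), $H$ is a supergradient of the profile at $\mu(E)$.

### Proof of (1.1)

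Let $e$ be smooth, bounded and Lipschitz, with mean $0$, variance $1$ and $\int|\nabla e|^2d\mu=\lambda'$. Put $e_n=n^{-1/2}\sum_i e(x_i)$. The coarea formula gives
$$\int_s^t I_{M^\infty}\big(\mu^n\{e_n<r\}\big)\,dr\le\int_{\{s<e_n<t\}}|\nabla e_n|\,d\mu^n .$$
Now $e_n$ is asymptotically standard normal and $|\nabla e_n|\to\sqrt{\lambda'}$ in $L^1$. Also $I_{M^\infty}$ is concave, hence continuous on $(0,1)$. Let $n\to\infty$, divide by $t-s$, let $t\downarrow s$, and finally let $\lambda'\to\lambda$. ∎

The spectral gap is $1/4$ for the three measures in Theorem A(2), $\pi^2$ for $[0,1]$, and $d$ for $S^d$.

## 3. The main mechanism

Let $M=\mathbb L$ and $\lambda=1/4$, or $M=S^d$ and $\lambda=d$. Let $G$ be the Gaussian line of variance $1/\lambda$. Fix $n\ge1$ and set
$$X=M^n\times G,\qquad I=I_X .$$
Cylinders show that
$$I\le\min\{I_{M^n},\ \sqrt\lambda\,I_\gamma\}. \tag{3.1}$$

**Lemma 2.** *Every minimizer in $X$ satisfies $\langle W\rangle\le\lambda$.*

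*Proof.* Gaussian isoperimetry gives $I_{G\times G}=I_G$, so $I_{X\times G}\ge I_X$ by Lemma 1. Hence $E\times G$ is a minimizer in $X\times G$.

Apply (F4) on $\Sigma\times G$ to $f\otimes\psi$, where $f\in C_c^\infty(\Sigma)$ and $\psi\in C_c^\infty(\mathbb R)$ is odd. Letting $\psi(t)\to t$ in $H^1(G)$ gives
$$\int Wf^2d\sigma\le\int|\nabla f|^2d\sigma+\lambda\int f^2d\sigma .$$
Take $f=f_j$ and use Fatou's lemma. ∎

For $M=S^d$, call a minimizer *symmetric* if, in each sphere factor, it is invariant under the group $O(d)$ fixing the poles. Symmetric minimizers exist at every volume, in $X$ and in $M^n$, by applying Lemma 1 to each factor in turn. For $M=\mathbb L$ we call every minimizer symmetric. Taking complements preserves symmetry and changes the sign of $H$.

Fix a symmetric minimizer. Let $x_1,\dots,x_n$ be the coordinates on the copies of $M$, and $x_0$ the coordinate on $G$. Put $V_0(x)=\lambda x^2/2$ and $V_i=V$ for $i\ge1$. Away from the poles,
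$$\nu=\sum_{i=0}^nu_i\,\partial_{x_i},\qquad\sum_{i=0}^nu_i^2=1 .$$

Invariant quantities can be computed in the Euclidean coordinates $(x_0,\dots,x_n)$ with weight $\exp(-\sum_iV_i(x_i))$. This includes $W$. Indeed, in a sphere factor the squares of the $d-1$ principal curvatures $u_i\cot x_i$ along the orbits, together with the Ricci term $(d-1)u_i^2$, sum to $V''(x_i)u_i^2$. Thus
$$|\nabla x_i|^2=1-u_i^2,\qquad \Delta x_i=-V_i'(x_i)-Hu_i, \tag{3.2}$$
$$W=\sum_{i=0}^nW_i,\qquad W_i=|\nabla u_i|^2+V_i''(x_i)u_i^2 . \tag{3.3}$$

For a function $g(x,u)$, with $|u|\le1$, define
$$\mathcal Dg=V''u^2+(V'+Hu)\,g-(1-u^2)\Big(g_x+\tfrac14g_u^2\Big).$$
Call $g$ *admissible* if, for each $i\ge1$, the field $Y_i=g(x_i,u_i)\nabla x_i$ is locally Lipschitz on $\Sigma$ and belongs to $L^2(\sigma)$.

**Lemma 3.** *If $g$ is admissible and $\mathcal Dg\ge\Psi(u)$ with $\Psi\in C[-1,1]$, then $\langle W_i\rangle\ge\langle\Psi(u_i)\rangle$ for all $i\ge1$.*

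*Proof.* By (3.2), almost everywhere on $\Sigma$,
$$W_i=\Big|\nabla u_i-\tfrac12g_u\nabla x_i\Big|^2+\mathcal Dg(x_i,u_i)+\operatorname{div}Y_i .$$
Multiply by $f_j$ and integrate. The last term contributes $-\int\nabla f_j\cdot Y_i\,d\sigma$, which tends to $0$. ∎

Define
$$p=\Big\langle\sum_{i=1}^nu_i^4\Big\rangle\in[0,1].$$
Since $W_0\ge\lambda u_0^2$, Lemma 3 shows that for admissible $g$ and any real $\delta$,
$$\mathcal Dg\ge\lambda u^2+\delta u^4\quad\Longrightarrow\quad\langle W\rangle\ge\lambda+\delta p . \tag{3.4}$$

**Proposition 4.** *Suppose that for every symmetric minimizer of volume $a$ there are an admissible $g$ and $\delta>0$ with $\mathcal Dg\ge\lambda u^2+\delta u^4$. Then*
$$I_{M^n}(a)>I(a)=\sqrt\lambda\,I_\gamma(a).$$

*Proof.* Lemma 2 and (3.4) give $p=0$. So the distributional derivative of $\mathbf 1_E$ vanishes in the $M^n$ directions, and $E$ is a cylinder over a subset of $G$. Hence $P(E)\ge\sqrt\lambda I_\gamma(a)$, and (3.1) gives equality.

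If $I_{M^n}(a)=I(a)$, the product of a symmetric minimizer in $M^n$ with $G$ would be a symmetric minimizer with $u_0=0$. It would have $p>0$, a contradiction. ∎

The operator $\mathcal D$ depends on $H$, so we need to control $H$ in terms of the volume.

**Lemma 5.**

(a) *If $J$ is $C^2$ near $v\in(0,1)$ and $I-J$ has a local minimum at $v$, then every minimizer of volume $v$ satisfies $H=J'(v)$ and $\langle W\rangle\le-I(v)J''(v)$.*

(b) *Suppose $\langle W\rangle\ge\Lambda(H)$ for all symmetric minimizers. Let $J\in C[0,a]\cap C^2(0,a]$ be positive on $(0,a]$, with $J(0)=0$, $J(a)=I(a)$ and $-JJ''=\Lambda(J')>0$. Then every minimizer of volume $a$ has $H\le J'(a)$.*

*Proof.* (a) For the variation with speed $f_j$, the function $P(E_t)-J(\mu(E_t))$ has a local minimum at $t=0$. Its first derivative gives $H=J'(v)$. Its second derivative gives $Q(f_j)\ge J''(v)(\int f_j\,d\sigma)^2$. Let $j\to\infty$.

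(b) If $H>J'(a)$, then $I<J$ just to the left of $a$. So $I-J$ has a negative minimum at some $v\in(0,a)$. At this point, (a) gives
$$\Lambda(J')\le\langle W\rangle\le-IJ''<-JJ''=\Lambda(J'),$$
which is absurd. ∎

## 4. Proof of Theorem A

Let $M=\mathbb L$ and $\tau=\tanh(x/2)$, so that $V'=\tau$ and $V''=(1-\tau^2)/2$. For a constant $c$ take
$$g=\tfrac12\tau u^2+cu^3 .$$
This function is smooth and bounded, hence admissible. We have
$$g_x+\tfrac14g_u^2=\tfrac14u^2+\tfrac32c\tau u^3+\tfrac94c^2u^4,$$
$$V''u^2+(V'+Hu)g=\tfrac12u^2+\big(c+\tfrac12H\big)\tau u^3+Hcu^4 .$$
Therefore
$$\mathcal Dg=\frac{u^2}4+\frac{H-c}2\,\tau u^3+\frac{u^4}4\big(1+4Hc-9c^2+6c\tau u+9c^2u^2\big).$$
The choices $c=0$ and $c=H$ give, respectively,
$$\mathcal Dg=\frac{u^2}4\big(1+2H\tau u+u^2\big)\ge\frac{1-H^2}4\,u^2, \tag{4.1}$$
$$\mathcal Dg\ge\frac{u^2}4+\frac{u^4}4\Big[(1-3|Hu|)^2-5H^2\Big]. \tag{4.2}$$
If $|H|\le0.19$, the bracket in (4.2) is at least $0.1849-0.1805>0$. We now show that $|H|\le0.19$ whenever $a\in[\frac25,\frac35]$.

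By (4.1) and Lemma 3, Lemma 5(b) applies with $\Lambda(H)=(1-H^2)/4$. For $B>0$ define $J$ parametrically by
$$v=\tfrac43B(1-q)^2(2+q),\qquad J=B(1-q^2)^2,\qquad-1<q\le1 .$$
Since $dv/dq=-4B(1-q^2)$, we get $J'=q$ and $-JJ''=(1-q^2)/4$. Also $J(0)=0$. The ratio
$$\frac vJ=r(q):=\frac{4(2+q)}{3(1+q)^2}$$
decreases from $+\infty$, and $r(0.19)<2.063$.

Since $\Phi^{-1}(0.6)\ge0.1\sqrt{2\pi}$, we have $I_\gamma(0.4)\le\phi(0)e^{-\pi/100}<0.387$. For $a\ge0.4$, (3.1) and the concavity of $I_\gamma$ give
$$\frac a{I(a)}\ge\frac{2a}{I_\gamma(a)}\ge\frac{0.8}{0.387}>2.067 .$$
Choose $q_0<0.19$ with $r(q_0)=a/I(a)$, and choose $B$ so that $v(q_0)=a$. Then $J(a)=I(a)$, and Lemma 5(b) gives $H<0.19$. For $a\le0.6$, the same argument applied to the complement gives $H>-0.19$.

Proposition 4 now yields $I_{\mathbb L^n}>\frac12I_\gamma$ on $[\frac25,\frac35]$. By concavity,
$$h(\mathbb L^n)=2I_{\mathbb L^n}(\tfrac12)>\frac1{\sqrt{2\pi}}.$$
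Applying Lemma 1 to each factor gives $I_Z\ge I_{\mathbb L^n}$. This proves the main assertion.

**Parts 1 and 2.** If $h(Z_i)\ge1$, then $I_{Z_i}(a)\ge a(1-a)$. So the inequality in part 1 follows by scaling. Both exponential measures have profile $\min(a,1-a)$. Together with (1.1), this proves part 2. Its case $a=1/2$ shows that the constant in part 1 is optimal.

**Part 3.** The one-sided exponential measure has variance one, so the infimum is at most $1/\sqrt{2\pi}$.

Conversely, take a log-concave density $f$ of variance one, with distribution function $F$. The function $J=f\circ F^{-1}$ is concave, and the profile is $\min\{J(v),J(1-v)\}$ [Bo]. It suffices to prove $J(v)\ge v(1-v)$.

Fix $v$, and let $L\ge J$ be affine with $L(v)=J(v)$. Consider a law whose quantile function has derivative $1/L$. Since $1/L\le1/J=(F^{-1})'$, its standard deviation satisfies $s_L\le1$. Up to an affine map, this law has density proportional to $e^{-x}$ on $[0,4T]$, the uniform and exponential laws being limiting cases. In this normalization,
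$$\inf_{0<t<1}\frac{L(t)}{t(1-t)}=\Big(\sqrt{L(0)}+\sqrt{L(1)}\Big)^2=\coth T,$$
$$s_L^2=1-\Big(\frac{2T}{\sinh2T}\Big)^2\ge\tanh^2T .$$
The product $s_LL$ is scale invariant. Hence, in the original scale, $J(v)\ge s_LL(v)\ge v(1-v)$. ∎

## 5. The Gaussian range for spheres and cubes

Let $M=S^d$ with $d\ge1$. Write
$$m=d-1,\qquad \ell=\cot x,\qquad y=u^2,\qquad w=1-y .$$
Then $V'=-m\ell$ and $V''=m(1+\ell^2)$. For $g=\alpha(u)\ell+\kappa(u)$, substitution gives
$$\mathcal Dg-d\,u^2=A_2\ell^2+A_1\ell+A_0, \tag{5.1}$$
where
$$\begin{aligned}
A_2&=m(y-\alpha)+w\big(\alpha-\tfrac14\alpha'^2\big),\\
A_1&=Hu\alpha-m\kappa-\tfrac12w\alpha'\kappa',\\
A_0&=Hu\kappa-\tfrac14w\kappa'^2+w\alpha-y .
\end{aligned}$$

Our functions $\alpha,\kappa$ will be smooth and $O(u^2)$. We check that the fields $Y_i$ are then locally Lipschitz across the poles. At a point of $\Sigma$ over a pole of the $i$th factor, $O(d)$-invariance forces the $i$th component of $\nu$ to vanish. So $\Sigma$ is transverse to the polar set, and $|u_i|\le C\sin x_i$ locally. It follows that, locally,
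$$|g|\le C\sin x_i,\qquad|\nabla g|\le C,\qquad|\nabla^2x_i|\le C/\sin x_i,$$
which proves the claim. Only square integrability remains to be checked in each case.

### Proof of Theorem C(1)

Let $d\ge2$, and take
$$\alpha=y(1-\rho y),\qquad\kappa=cu^3,\qquad\rho=\frac3{d+2},\qquad c=\frac H{d+2}.$$
Since $m u_i^2\cot^2x_i\le W$ and $W$ is integrable by Lemma 2, this $g$ is admissible. The coefficients are
$$\begin{aligned}
A_2&=\rho y^2\big[m+w(3-4\rho y)\big],\\
A_1&=6\rho c\,w\,u\,y^2,\\
A_0&=y^2\Big[\big(d+2-\tfrac94w\big)c^2-1-\rho w\Big].
\end{aligned}$$
As $4\rho\le3$, we have $A_2\ge4\rho^2w^2y^2$. Hence
$$A_2\ell^2+A_1\ell\ge y^2\big(2\rho w\ell+\tfrac32cu\big)^2-\tfrac94c^2y^3 .$$
Adding $A_0$, we obtain for every $H$
$$\mathcal Dg\ge d\,u^2+\delta u^4,\qquad\delta=\frac{(d-\frac14)H^2}{(d+2)^2}-\frac{d+5}{d+2}. \tag{5.2}$$
For $d\ge2$ we have $(d+14)(d-\frac14)\ge(d+2)(d+5)$. So $\delta>0$ if $H^2>d+14$.

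By symmetry, let $a=\Phi(-s)$ with $s>0$ and $s^2\ge(d+15)/m$. The function $R=\Phi/\phi$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. Define $t$ by $R(t)=\sqrt m\,\Phi(s)/I(a)$. By (3.1),
$$R(t)\ge\sqrt{m/d}\;R(s).$$

Since $W\ge m$, we can apply Lemma 5(b) at volume $1-a$ with $\Lambda\equiv m$ and
$$J(v)=B\sqrt m\,I_\gamma(v/B),\qquad B=\Phi(s)/\Phi(t).$$
Here $J(1-a)=I(1-a)$ and $J'(1-a)=-\sqrt m\,t$. Passing to complements, every minimizer of volume $a$ has $H\ge\sqrt m\,t$.

Put $t_0=\sqrt{(d+14)/m}$. Since $(\log R)'(z)>z$,
$$\log\frac{R(s)}{R(t_0)}>\frac{s^2-t_0^2}2\ge\frac1{2m}\ge\frac12\log\frac dm .$$
Thus $t>t_0$ and $H^2>d+14$. Proposition 4 and (1.1) finish the proof. ∎

### Proof of Theorem B

Let $d=1$, so that $m=0$ and $\lambda=1$. Take
$$\alpha=\beta^2,\qquad\beta(u)=\frac{u(1-u^2)}{1+2u^2},\qquad\kappa(u)=H\int_0^u\frac{t^2\,dt}{1+2t^2}.$$
Then $w\kappa'=Hu\beta$, and
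$$1+\beta'=\frac{2-y+2y^2}{(1+2y)^2},\qquad1-\beta'=\frac{9y+6y^2}{(1+2y)^2}.$$
In particular $|\beta'|\le1$.

*Admissibility.* Drop the index $i$ and put $T=\sqrt w\,|\beta|/\sin x$, which is locally bounded on $\Sigma$. By (3.2),
$$\operatorname{div}(\beta^2\ell\,\nabla x)=2\beta\beta'\ell\,\nabla u\cdot\nabla x-T^2-Hu\beta^2\ell .$$
Multiply by $f_j^2$ and integrate. Using $|\beta|\le\sqrt w$, $|\beta'|\le1$ and Cauchy–Schwarz, we get
$$\|f_jT\|_2\le2\|\nabla u\|_2+|H|\,\|1\|_2+2\|\nabla f_j\|_2 .$$
The right side is bounded by Lemma 2, so $T\in L^2(\sigma)$. Since $|Y_i|\le T+|\kappa|$, the function $g$ is admissible.

*The inequality for $H\ge10$.* Let $0<y<1$; the endpoint cases follow by continuity. With $z=\beta\ell$, formula (5.1) reads
$$\mathcal Dg-u^2=w(1-\beta'^2)z^2+Hu\beta(1-\beta')z+Hu\kappa-\frac{H^2y\beta^2}{4w}-(y-w\beta^2).$$
Minimizing over $z$ gives
$$\mathcal Dg-u^2\ge Hu\kappa-\frac{H^2y\beta^2}{2w(1+\beta')}-(y-w\beta^2).$$
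Jensen's inequality for the density $3t^2$ on $[0,1]$ gives
$$Hu\kappa=H^2y^2\int_0^1\frac{t^2\,dt}{1+2yt^2}\ge\frac{5H^2y^2}{15+18y}.$$
For the other two terms,
$$\frac{y\beta^2}{2w(1+\beta')}=\frac{y^2(1-y)}{2(2-y+2y^2)}\le\frac{y^2(1-y)}{4-2y},$$
$$y-w\beta^2=\frac{y^2(7+y+y^2)}{(1+2y)^2}\le\frac{y^2(7+2y)}{(1+2y)^2}.$$
Moreover,
$$\frac5{15+18y}-\frac{1-y}{4-2y}=\frac{5-13y+18y^2}{60+42y-36y^2}\ge\frac{5-13y+18y^2}{60(1+y)}>0 .$$
For $H\ge10$ we conclude that
$$\frac{\mathcal Dg-u^2}{u^4}\ge\frac{5(5-13y+18y^2)}{3(1+y)}-\frac{7+2y}{(1+2y)^2}
=\frac{(2-19y^2)^2+8y+100y^3-y^4}{3(1+y)(1+2y)^2}.$$
The last expression has a positive minimum $\delta$ on $[0,1]$.

*Small volume forces $H>10$.* We have $I_{S^1}=1/\pi\ge\sqrt{2/\pi}\,I_\gamma$. Lemma 1 and Gaussian isoperimetry therefore give $I\ge\sqrt{2/\pi}\,I_\gamma$.

Suppose a minimizer of volume $a<1/2$ has $H\le10$. As $H$ is a supergradient of the concave symmetric function $I$, we have $H\ge0$ and $I(v)\le I(a)+10v$ for all $v$. Take $v=\Phi(-13)\le\phi(13)/13$. Then
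$$I(a)\ge\Big(\sqrt{2/\pi}-\tfrac{10}{13}\Big)\phi(13)>2\cdot10^{-39}.$$
But for $a\le10^{-40}$,
$$I(a)\le I_\gamma(a)\le a\sqrt{2\log(1/a)}<1.4\cdot10^{-39}.$$
So $H>10$ at these volumes, and Proposition 4 gives $I_{(S^1)^n}(a)>I_\gamma(a)$.

The interval $[0,\pi]$ has the same profile as $S^1$. By Lemma 1 and scaling, $I_{[0,1]^n}(a)>\pi I_\gamma(a)$. The bound (1.1) and complementation complete the proof. ∎

## 6. The cap range: proof of Theorem C(2)

Let $M=S^d$, $m=d-1$ and $K=I_{S^d}$. For a symmetric minimizer put $k=H/\sqrt m$. In this section $C$ and the constants in $O(\cdot)$ are absolute, and norms are taken with respect to $\langle\cdot\rangle$.

For $|k|\le2$, the number $\delta$ in (5.2) is at least $-(1-k^2)-C/d$. So (3.4) gives
$$\langle W\rangle\ge m+k^2+(1-k^2)(1-p)-\frac Cd . \tag{6.1}$$
A cap in one factor has $W=m+k^2$ and $p=1$. The next lemma shows that $p$ cannot be close to $1$ unless the minimizer depends on one factor.

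**Lemma 6.** *There is an absolute constant $C_1$ with the following property. If a symmetric minimizer $E$ has $1-k^2\ge C_1d^{-1/2}$ and $p\ge3/4$, then it depends on a single sphere factor. In particular $P(E)\ge K(\mu(E))$.*

*Proof.* The hypothesis implies $|k|\le1$ and $d\ge C_1^2$, so $d$ is large. The polar sets have codimension $d$ in $\Sigma$. We integrate by parts using cutoffs from (F3) that avoid them. Put
$$\bar u_i=\langle u_i\rangle,\qquad b_i=V_i''(x_i)-m\ge0,\qquad U=W-m\ge0 .$$
Then $b_0=1$. For $i\ge1$ we have $b_i=\zeta_i^2$, where $\zeta_i=\sqrt m\cot x_i$.

*Step 1: moments.* Fix $i\ge1$ and drop the index. By (3.2),
$$m^{-1/2}\operatorname{div}\big(\psi(\zeta)\nabla x\big)=\psi(\zeta)(\zeta-ku)-\psi'(\zeta)\Big(1+\frac{\zeta^2}m\Big)(1-u^2).$$
Let $t$ be $\zeta$ clipped to $[-L,L]$, and take $\psi(\zeta)=t^3$. Since $t^3\zeta\ge t^4$, integration gives
$$\langle t^4\rangle\le\langle|t|^3\rangle+3\langle t^2\rangle+\frac3m\langle t^4\rangle .$$
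Letting $L\to\infty$, we get $\langle\zeta^4\rangle\le C$. We may now take $\psi=1$ and $\psi=\zeta$, obtaining
$$\langle\zeta_i\rangle=k\bar u_i,\qquad\langle b_i\rangle=k\langle u_i\zeta_i\rangle+1-\langle u_i^2\rangle+O(1/d),\qquad\|b_i\|_2\le C. \tag{6.2}$$

*Step 2: each $u_i$ is nearly constant, relative to its own size.* Differentiating the constant mean curvature equation in the direction $x_i$ gives the Jacobi equation $\Delta u_i+Wu_i=V_i''u_i$. That is,
$$\Delta u_i=(b_i-U)u_i\qquad(0\le i\le n).$$
The $u_i$ are bounded, $\nabla u_i\in L^2$, and $U,b_i\in L^1$. Integrating by parts,
$$\langle Uu_i\rangle=\langle b_iu_i\rangle,\qquad\langle|\nabla u_i|^2\rangle=\langle(U-b_i)u_i^2\rangle,\qquad\langle u_iu_j(b_i-b_j)\rangle=0. \tag{6.3}$$

The stability inequality in (F4) extends to $u_i-\bar u_i$. To see this, apply it to $f_j(u_i-c_j)$, with constants $c_j\to\bar u_i$ chosen to make the mean zero. Thus
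$$\langle(m+U)(u_i-\bar u_i)^2\rangle\le\langle(U-b_i)u_i^2\rangle .$$
Expanding, and using (6.3) and $U\ge0$,
$$m\|u_i-\bar u_i\|_2^2\le2\bar u_i\langle b_iu_i\rangle-\langle b_iu_i^2\rangle\le\bar u_i^2\langle b_i\rangle\le C\bar u_i^2 . \tag{6.4}$$
In particular $\bar u_i=0$ implies $u_i\equiv0$. Combining (6.2) and (6.4),
$$\langle b_i\rangle=1-(1-k^2)\bar u_i^2+O(d^{-1/2})\qquad(i\ge1). \tag{6.5}$$

*Step 3: one factor dominates and excludes the others.* Pointwise,
$$\Big(\sum_{i\ge1}u_i^4\Big)^{1/2}\le\max_{i\ge1}|u_i|\le\max_{i\ge1}|\bar u_i|+\Big(\sum_i(u_i-\bar u_i)^2\Big)^{1/2}.$$
Take $L^2$ norms, and use (6.4) and $\sum_i\bar u_i^2\le1$. This gives $\sqrt p\le\max_{i\ge1}|\bar u_i|+Cd^{-1/2}$. After relabelling, $\bar u_1^2\ge2/3$, and so $\bar u_i^2\le1/3$ for all $i\ne1$. By (6.5) and $b_0=1$,
$$\langle b_i-b_1\rangle\ge\tfrac13(1-k^2)-Cd^{-1/2}\qquad(i\ne1). \tag{6.6}$$

Suppose $\bar u_i\ne0$ for some $i\ne1$, and put $\omega=u_1u_i/(\bar u_1\bar u_i)$. Since $|u_1/\bar u_1|\le2$, inequality (6.4) gives $\|\omega-1\|_2\le Cd^{-1/2}$. By the last identity in (6.3),
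$$\langle b_i-b_1\rangle=\langle(1-\omega)(b_i-b_1)\rangle\le Cd^{-1/2}.$$
This contradicts (6.6) when $C_1$ is large. Hence $u_i\equiv0$ for all $i\ne1$. ∎

### The spherical profile

At the volume of the cap of radius $x$ we have $K'=m\cot x$, and therefore
$$-KK''=m+\frac{K'^2}m . \tag{6.7}$$
The variable $t=\sqrt d\,(\frac\pi2-x)$ has density proportional to $\cos^m(t/\sqrt d)$. By Taylor expansion, uniformly for bounded $t$, its density and upper tail are
$$\phi(t)\Big(1-\frac{t^4-6t^2+3}{12d}\Big)+O(d^{-2})\qquad\text{and}\qquad\Phi(-t)-\frac{(t^3-3t)\phi(t)}{12d}+O(d^{-2}).$$
The cap of volume $a=\Phi(-s)$ thus corresponds to $t=s-(s^3-3s)/(12d)+O(d^{-2})$. Uniformly for $|s|\le2$,
$$K(a)=\sqrt d\,I_\gamma(a)\Big(1+\frac{s^2-1}{4d}+O(d^{-2})\Big),\qquad\frac{K'(a)}{\sqrt m}=s+O(1/d). \tag{6.8}$$
In this range $K$, $K'$ and $K''$ are $O(\sqrt d)$.

### A barrier

Let $B$ be a large absolute constant, and put
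$$\varepsilon=Bd^{-1/3},\qquad\theta=Bd^{-2}.$$
The constants $C$ below do not depend on $B$. We take $C_0=4B$. We may assume $\varepsilon\le1/4$, since otherwise Theorem C(2) is vacuous. In particular $d$ is large.

Write $s=-\Phi^{-1}(a)$, and let $\mathcal I$ be the interval of volumes with $s^2\le1+16/m$. The proof of Theorem C(1) shows that $I=\sqrt d\,I_\gamma$ at the endpoints of $\mathcal I$. By (6.8), $I\ge(1-Cd^{-2})K$ there.

Choose a smooth function $\chi:\mathcal I\to[0,1]$ with
$$\chi=0\ \text{ for }|s|\le1-2\varepsilon,\qquad\chi=1\ \text{ for }|s|\ge1-\varepsilon,\qquad|\chi'|\le\frac C\varepsilon,\qquad|\chi''|\le\frac C{\varepsilon^2}.$$
Let $J=(1-\theta\chi)K$. For large $B$ we have $I\ge J$ at the endpoints of $\mathcal I$. We claim that $I\ge J$ throughout $\mathcal I$.

Otherwise $I-J$ has a negative interior minimum. Take a symmetric minimizer at that volume. By Lemma 5(a), and since $\langle W\rangle>0$,
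$$k=\frac{J'}{\sqrt m},\qquad\langle W\rangle\le-IJ''<-JJ''. \tag{6.9}$$
Also $|k-K'/\sqrt m|\le C\theta/\varepsilon=Cd^{-5/3}$, so $k=s+O(1/d)$.

*Case 1: $|s|\ge1-\varepsilon$.* Here (6.7) gives
$$-JJ''=(1-\theta)^2m+k^2\le m+k^2-\frac B{2d}.$$
On $\mathcal I$ we have $1-k^2\ge-C/d$, so (6.1) gives $\langle W\rangle\ge m+k^2-C/d$. For large $B$ this contradicts (6.9).

*Case 2: $|s|<1-\varepsilon$.* For large $B$ we have $1-k^2\ge\varepsilon/2\ge C_1d^{-1/2}$. Since $I<J\le K$, Lemma 6 forces $p<3/4$. By (6.1),
$$\langle W\rangle\ge m+k^2+\frac\varepsilon8-\frac Cd .$$
On the other hand, (6.7) and the bounds on $\chi$ give
$$-JJ''\le m+k^2+\frac{C\theta d}{\varepsilon^2}=m+k^2+\frac{C\varepsilon}{B^2}.$$
Since $1/d=\varepsilon^3/B^3$, this again contradicts (6.9) for large $B$.

So $I\ge J$ on $\mathcal I$. For $|s|\le1-2\varepsilon$ this reads $K\le I$. As $I\le I_{(S^d)^n}\le K$, all three are equal there. This proves Theorem C(2). ∎

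## References

[ADG] L. Ambrosio, S. Di Marino, N. Gigli, Perimeter as relaxed Minkowski content in metric measure spaces, *Nonlinear Anal.* 153 (2017).

[Ba1] F. Barthe, Extremal properties of central half-spaces for product measures, *J. Funct. Anal.* 182 (2001).

[Ba2] F. Barthe, Log-concave and spherical models in isoperimetry, *Geom. Funct. Anal.* 12 (2002).

[BBC] F. Barthe, C. Bianchini, A. Colesanti, Isoperimetry and stability of hyperplanes for product probability measures, *Ann. Mat. Pura Appl.* 192 (2013).

[BBJ] M. Barchiesi, A. Brancolini, V. Julin, Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality, *Ann. Probab.* 45 (2017).

[BE] D. Bakry, M. Émery, Diffusions hypercontractives, *Séminaire de Probabilités XIX* (1985).

[BH] S. Bobkov, C. Houdré, Isoperimetric constants for product probability measures, *Ann. Probab.* 25 (1997).

[BM] F. Barthe, B. Maurey, Some remarks on isoperimetry of Gaussian type, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).

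[Bo] S. Bobkov, Extremal properties of half-spaces for log-concave distributions, *Ann. Probab.* 24 (1996).

[BP] C. Bavard, P. Pansu, Sur le volume minimal de $\mathbb R^2$, *Ann. Sci. École Norm. Sup.* 19 (1986).

[DM] N. De Ponti, A. Mondino, Sharp Cheeger–Buser type inequalities in $\mathrm{RCD}(K,\infty)$ spaces, *J. Geom. Anal.* 31 (2021).

[Mi] E. Milman, On the role of convexity in isoperimetry, spectral gap and concentration, *Invent. Math.* 177 (2009).

[Mo] F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, *Trans. Amer. Math. Soc.* 355 (2003).

[MoR] F. Morgan, M. Ritoré, Isoperimetric regions in cones, *Trans. Amer. Math. Soc.* 354 (2002).

[MR] M. McGonagle, J. Ross, The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space, *Geom. Dedicata* 178 (2015).

[RCBM] C. Rosales, A. Cañete, V. Bayle, F. Morgan, On the isoperimetric problem in Euclidean space with density, *Calc. Var. Partial Differential Equations* 31 (2008).

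[Ro] A. Ros, The isoperimetric problem, in *Global Theory of Minimal Surfaces*, Clay Math. Proc. 2 (2005).

[SZ] P. Sternberg, K. Zumbrun, On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint, *Comm. Anal. Geom.* 7 (1999).

[Y1] L. Yu, Large deviations principle for isoperimetry and its equivalence to nonlinear log-Sobolev inequalities, arXiv:2510.04030.

[Y2] L. Yu, Sharp small-volume isoperimetry from log-Sobolev inequalities, arXiv:2609.23537.

[Y3] L. Yu, Dimension-free isoperimetry near Gaussian contact points, arXiv:2610.18351.
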